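# Unirationality of moduli of maximal log Calabi–Yau pairs of large irregularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hacking, Keel and Yu conjectured that the moduli spaces of polarized smooth log Calabi–Yau pairs $(X,E)$ with maximal boundary are unirational. We prove this in every dimension $n$ when some finite étale cover of $X\setminus E$ has first Betti number at least $n-2$. In particular, the conjecture holds for threefolds whose interior has positive virtual first Betti number. We do not assume that $X$ is rational or that the pair has a toric model. The main tools are Weyl group invariants of periods of Looijenga pairs and the minimal model program in families.

## 1. Introduction

We work over $\mathbb C$. A *maximal pair* $(X,E)$ consists of a smooth connected projective variety $X$ and a simple normal crossing (snc) divisor $E\in|-K_X|$ with a zero-dimensional stratum. Its *interior* is $U=X\setminus E$. Mirror symmetry predicts that the moduli spaces of such pairs are close to toric varieties.

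**Conjecture 1.1** ([HKY, Conjecture 1.1]). *Let $Q$ be a connected component of the moduli space of triples $(X,E,\Theta)$, where $(X,E)$ is a maximal pair and $\Theta$ is an ample divisor containing no zero-dimensional stratum of $E$. Then $Q$ is unirational.*

For surfaces, $Q$ can be parametrized by blowing up points on the boundary of a toric surface. In higher dimension a maximal pair need not have a toric model, so this method is not available. We prove the conjecture under a topological hypothesis on the interior.

**Theorem 1.2** (= Theorem 6.1). *Let $Q$ be as above, with members of dimension $n$. Suppose that the interior of one member has a connected finite étale cover with $b_1\geq n-2$. Then $Q$ is unirational.*

**Corollary 1.3.** *Conjecture 1.1 holds for threefolds such that a finite index subgroup of $\pi_1(X\setminus E)$ has infinite abelianization.*

**Remark 1.4.** This does not settle the whole conjecture. In particular, we say nothing about threefolds with simply connected interior, nor about the stronger prediction of [HKY] that the stable pair compactification of $Q$ has a finite toric cover.

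#### Fibrations in Looijenga pairs

Under the hypothesis of Theorem 1.2, we may assume that a cover of $U$ is fibered in surfaces over a torus $T$. The periods of the fibers give a rational map from $T$ to the quotient of another torus by a Weyl group. This quotient is the product of a torus and an affine space, so the map is a list of Laurent polynomials.

The difficulty is that this list only determines $X$ birationally. Varying its coefficients could destroy a divisor of $X$, or a curve needed to reach $X$ by flips. We prove that this does not happen if the Newton polytopes and certain factorizations are preserved (Theorem 5.3). The resulting parameter space is rational.

#### Prior and related works

For surfaces, Conjecture 1.1 follows from the description of their moduli by Gross, Hacking and Keel [GHK15], which extends work of Looijenga [Loo81]. The stronger prediction is known for toric pairs [Ale02], for certain del Pezzo surfaces [HKY], and for all surfaces [AAB]. Lutz [Lut] proved a Torelli theorem for threefolds obtained from toric pairs by blow-ups.

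The use of Weyl group invariants to describe families of rational surfaces goes back to [Loo81] and [FMW97]. Lemma 3.3(2) is the description of Newton points in [Kot06]. Deforming a minimal model program one step at a time is a technique of [KM92].

#### Outline of the paper

Section 2 collects preliminaries and constructs the fibration. Section 3 studies its generic fiber, and Section 4 constructs the parameter space. In Section 5 we deform $X$ along this space. Section 6 proves Theorem 1.2.

## 2. Preliminaries on maximal pairs

### 2.1. Background

Every stratum of a maximal pair is again a maximal pair [Kol13, Theorem 4.40]. The variety $X$ is rationally connected [KX16], so $\operatorname{Pic}X$ is finitely generated and torsion free. Ample line bundles on $X$ have no higher cohomology, by logarithmic Kodaira vanishing. Deformations of $(X,E)$ are unobstructed [Iac15]. It follows that $Q$ is irreducible.

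For a rational top form $\omega$ and a divisorial valuation $v=c\operatorname{ord}_F$, put
$$A_\omega(v)=c(\operatorname{ord}_F\omega+1).$$
This number is unchanged when $v$ and $\omega$ are extended to a finite field extension. We call $v$ an *lc place* of $\omega$ if $A_\omega(v)=0$.

If $\omega=d\log x_1\wedge d\log x_2\wedge\omega_0$ on $K(x_1,x_2)$, then
$$A_\omega(v)\geq A_{\omega_0}(v|_K). \tag{1}$$
Equality holds exactly for the *Gauss extensions*
$$v\Big(\sum a_ux^u\Big)=\min_u\big(v(a_u)+\langle\mu,u\rangle\big),\qquad\mu\in\mathbb Q^2.$$

We use the following results, including their versions equivariant under a finite group.

**Theorem 2.1.** *Let $(V,B)$ be a $\mathbb Q$-factorial dlt pair with a projective contraction $V\to Y$.*

1. *([Bir12, Theorem 1.8]) Suppose that $K_V+B\sim_{\mathbb Q,Y}N\geq0$ with $N$ vertical, and that every prime divisor of $Y$ is dominated by a prime divisor not contained in $N$. Then an MMP over $Y$ contracts $N$ and is an isomorphism outside its support.*
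2. *([HX13, Theorem 1.1]) Suppose that $(V,B)$ has a good minimal model over a dense open subset of $Y$ whose preimage meets every lc center. Then it has a good minimal model over $Y$.*

When a good minimal model exists, the MMP with scaling of an ample divisor terminates [Bir12].

### 2.2. The fibration

A *Looijenga pair* is a two-dimensional maximal pair. A *corner blow-up* is the blow-up of a node of its boundary, and an *interior blow-up* is the blow-up of a smooth point of its boundary.

**Proposition 2.2.** *Assume the hypothesis of Theorem 1.2. After multiplying $(X,E)$ by copies of $(\mathbb P^1,0+\infty)$, there are a Galois étale cover $\widetilde U\to U$ with group $\Gamma$ and a $\Gamma$-equivariant morphism $\widetilde U\to T$ to a torus, with the following property. The generic fiber of a smooth toroidal compactification is a Looijenga pair $(S,D)$ over $K=\mathbb C(T)$, whose nodes and boundary components are defined over $K$.*

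*Proof.* Take a Galois cover with $b_1\geq n-2$. Its normalization over $X$ has an equivariant toroidal resolution, which is a maximal pair. Its quasi-Albanese variety is therefore a torus $T$ of dimension $b_1$. The quasi-Albanese map is dominant with connected general fiber [Kaw81, Theorem 28]. We add factors $\mathbb P^1$, keeping $T$, until the fibers are surfaces. After toroidal blow-ups the map extends to a morphism to a toric compactification of $T$.

Let $V$ be a minimal stratum dominating $T$, and let $V^\circ$ be its interior. Then $V^\circ\to T$ is proper. Its quasi-Albanese factorization $V^\circ\to T'\to T$ is thus a proper contraction followed by an isogeny. Let $F$ be the general fiber of the contraction.

In the canonical bundle formula for $V^\circ\to T'$, the discriminant contains the whole toric boundary. Hence the nef moduli part is numerically trivial. By [Amb05, Theorem 3.3], the family is birational to a product with $F$ after a generically finite base change. On this product, a monomial valuation of log discrepancy zero has rational rank at most $\dim T$. A zero-dimensional stratum of $V$ gives one of rank $\dim V$. So $F$ is a point.

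It follows that the generic fiber is a Looijenga pair whose nodes are defined over isogeny covers of $T$. Make corner blow-ups so that its boundary has at least three components. Then pull back by multiplication by a divisible integer on $T$, and enlarge $\Gamma$ accordingly. ∎

## 3. Looijenga pairs and Weyl group invariants

Fix $(S,D)$ as in Proposition 2.2. We make further equivariant corner blow-ups when needed. Write $D=D_1+\dots+D_m$, let $\Lambda=\operatorname{Pic}(S_{\overline K})$, and set $\mathbb T=\operatorname{Hom}(\Lambda,\mathbb G_m)$.

### 3.1. The Weyl group

Run a $\Gamma$-equivariant MMP for $S$ over $K$. It ends with a del Pezzo surface or a conic bundle $S_{\min}$. In the second case we may assume that the boundary contains a fiber; otherwise we perform elementary transformations at its nodes. Then $S$ is obtained from a corner blow-up $S'$ of $S_{\min}$ by successive interior blow-ups of orbits of distinct points.

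Let $\Phi\subset\Lambda$ consist of the following classes:

- the classes of square $-2$ on $S_{\min}$ orthogonal to all its boundary components;
- the differences $e-e'$ of exceptional classes that belong to the same orbit and meet the same $D_i$.

This is a finite root system. Let $W$ be its Weyl group.

**Lemma 3.1.** *The lattice $\mathbb Z\Phi$ is primitive in $\Lambda$, and $\operatorname{Gal}(\overline K/K)$ acts on $\Lambda$ through $W$.*

*Proof.* The Galois action on the Picard lattice of a del Pezzo surface or conic bundle factors through the usual Weyl group, whose root lattice is primitive. The subgroup fixing the boundary classes is parabolic, and is generated by the reflections in the first set of roots. On the remaining exceptional classes, the action is by the permutations generated by the second set. ∎

Let $\Sigma$ be the finite group generated by $W$ and the isometries induced by $\Gamma$, recorded together with their permutations of the $D_i$. The subgroup $W$ is normal in $\Sigma$. Put
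$$\mathbb T^\circ=\{q\in\mathbb T: q(\alpha)\neq1\text{ for all }\alpha\in\Phi\}.$$

### 3.2. The universal family

A marking of the Picard lattice and a choice of smooth boundary points $p_i\in D_i$ determine a period point in $\mathbb T$ [GHK15]. Choose a toric model of $S'_{\overline K}$. The universal family $\mathcal S\to\mathbb T$ of [GHK15, §5] is obtained from a toric surface by successively blowing up sections of its boundary given by monomials. In particular it is birational to $\mathbb G_m^2\times\mathbb T$, with fiber coordinates $x_1,x_2$.

A *mutation* is a map which, in suitable monomial coordinates, has the form
$$(x_1,x_2)\longmapsto\big(x_1(1+ax_2),x_2\big).$$

**Lemma 3.2.** *The group $\mathbb G=\mathbb G_m^m\rtimes\Sigma$ acts on $\mathcal S|_{\mathbb T^\circ}$ by changing the markings. Each element acts by a composition of monomial maps and mutations, whose coefficients are monomials on $\mathbb G_m^m\times\mathbb T$. The period point of $S$ lies in $\mathbb T^\circ$.*

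*Proof.* An internal $(-2)$-curve on a deformation of $S_{\min}$ has its class in $\Phi$. For conic bundles, this uses that the boundary contains a fiber. So over $\mathbb T^\circ$ these surfaces have no internal $(-2)$-curves.

The isometries in $\Sigma$ fix an ample class on $S_{\min}$. By the Torelli theorem [GHK15, Theorem 1.8], they induce unique isomorphisms of marked pairs. These lift to $\mathcal S$, because the points in each blown-up orbit are distinct over $\mathbb T^\circ$.

Any two toric models are related by corner blow-ups and elementary transformations [HK22, §3]. This gives the factorization. The coefficients are positions of marked or blown-up points, hence periods.

Finally, a root in $\Phi$ with trivial period is effective up to sign, by Riemann–Roch. This is excluded by the construction of $S$ from $S_{\min}$. ∎

Choose simple roots $\alpha_1,\dots,\alpha_\ell$, and write $\langle\lambda,\alpha\rangle=-\lambda\cdot\alpha$. By Lemma 3.1 there are $\omega_j\in\Lambda$ with $\langle\omega_j,\alpha_k\rangle=\delta_{jk}$. Define
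$$\varphi_j(q)=\sum_{\lambda\in W\omega_j}q(\lambda),$$
and let $g_1,\dots,g_b$ be the characters given by a basis of $\Lambda^W$.

**Lemma 3.3.**

1. *The functions $g_i,\varphi_j$ identify $\mathbb T/W$ with $\mathbb G_m^b\times\mathbb A^\ell$.*
2. *Let $q$ be a point of $\mathbb T$ over a valued field $(F,v)$, and let $\nu$ be the dominant element in the $W$-orbit of $-v\circ q$. Then $\nu$ is a piecewise linear function of the values $v(g_i(q))$ and $v(\varphi_j(q))$.*

*Proof.* Part (1) is [Bou68, Chapter VI, §3].

For (2), the values $v(g_i)$ determine $\nu$ on $\Lambda^W$. Also $-v(\varphi_j)\leq\nu(\omega_j)$. Equality holds if $\nu(\alpha_j)>0$, since the orbit sum then has a unique term of smallest valuation.

Suppose that two dominant elements $\nu,\nu'$ satisfy these conditions. Put $a_j=(\nu-\nu')(\omega_j)$ and $\beta=\sum_{a_j>0}a_j\alpha_j$. If $a_j>0$, then $\nu(\alpha_j)=0$. Therefore
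$$\langle\beta,\beta\rangle\leq(\nu-\nu')(\beta)\leq0.$$
So $\beta=0$, and by symmetry $\nu=\nu'$. Once the set $\{j:\nu(\alpha_j)=0\}$ is fixed, the conditions determine $\nu$ linearly. ∎

Monomial maps and mutations are birational on every fiber. Over a valued field they carry Gauss extensions to Gauss extensions. The induced piecewise linear map on the weights $\mu$ depends only on the valuations of the coefficients.

**Lemma 3.4.** *Let $w\in W$.*

1. *If $w$ fixes a point $q\in\mathbb T$, it acts as the identity on the fiber $\mathbb G_m^2$ over $q$.*
2. *If $q$ is defined over a valued field and $w$ fixes $v\circ q$, then $w$ preserves the weight of every Gauss extension.*

*Proof.* Since $\mathbb T/W$ is smooth, the stabilizer of $q$ is generated by reflections $s_\alpha$ with $q(\alpha)=1$. It suffices to treat $s_\alpha$ at the generic point of this divisor.

Take a $W$-invariant ample class on the generic fiber of $\mathcal S$. Over the generic point of the divisor it is nef and big, and it is positive on the boundary. Its ample model over the local ring is therefore unchanged near the boundary. The reflection is an isomorphism in codimension one, so it acts regularly on this model. On the special fiber it fixes the nodes and the $p_i$, hence the whole boundary. It has finite order and acts trivially on the tangent space at a node, so it is the identity. This proves (1).

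For (2), replace $q$ by a point $\lambda\mapsto\tau^{v(q(\lambda))}$ over a field of generalized power series. This does not change the map on weights. The new point is fixed by $w$, so (1) applies. ∎

## 4. The parameter space

Choose $K$-rational boundary points $p_i$. The group $W$ acts freely on $\mathbb T^\circ$. By Lemmas 3.1 and 3.2, $(S,D)$ is the pullback of $\mathcal S/W$ by a point
$$\xi=(g_1,\dots,g_b,\varphi_1,\dots,\varphi_\ell)\in(\mathbb T^\circ/W)(K).$$
The action of $\Gamma$ is recorded by a cocycle $(c_\gamma,\sigma_\gamma)\in(K^*)^m\rtimes(\Sigma/W)$ with
$$\gamma(\xi)=(c_\gamma,\sigma_\gamma)\cdot\xi. \tag{2}$$
Conversely, such a point and cocycle define a Looijenga pair with a semilinear $\Gamma$-action. The group $\mathbb G/W$ acts monomially on the $g_i$, and permutes the $\varphi_j$ up to monomial factors.

Let $z_1,\dots,z_r$ be coordinates on $T$. Choose a $\Gamma$-stable finite set of prime divisors $\{f_i=0\}\subset T$ outside which the following hold: $\xi$ is a morphism to $\mathbb T^\circ/W$, the $c_\gamma$ are units, and our fibration is the pullback of $\mathcal S/W$.

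Each $g_k$, and each entry of $c_\gamma$, is a constant times a monomial in the $z_a$ and $f_i$. Each nonzero $\varphi_j$ can be written as
$$\varphi_j=P_j\prod_if_i^{n_{ij}},$$
where $P_j$ is a Laurent polynomial prime to the $f_i$.

**Construction 4.1.** Keep all exponents fixed, as well as the Newton polytopes of the $f_i$ and $P_j$ and the rule by which $\Gamma$ transforms the $f_i$. Keep the vanishing $\varphi_j$ equal to zero. Vary the $f_i$, the $P_j$ and the constants, subject to (2) and the cocycle condition. Impose also the open conditions that the $f_i$ are irreducible and pairwise coprime, that they are prime to the nonzero $P_j$, and that $\xi\in(\mathbb T^\circ/W)(K)$.

Let $\mathcal P$ be the connected component of the resulting parameter space containing the original data $s_0$.

**Lemma 4.2.** *The variety $\mathcal P$ is smooth and rational. Up to isomorphism, only countably many such families occur.*

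*Proof.* The conditions on the $f_i$ are linear. The conditions on the constants are binomial, and define a union of translates of a torus. Given the constants, the conditions on the $P_j$ express invariance under a linear action of $\Gamma$. Invariants of a finite group in a family of representations form a vector bundle. Thus $\mathcal P$ is open in a vector bundle over the product of a vector space and a torus.

The group $\mathbb C^*$ modulo its roots of unity is uniquely divisible, so its higher cohomology for a finite group vanishes. After translating $T$ and rescaling the $f_i$, their transformation rules under $\Gamma$ therefore involve only roots of unity. All the equations then come from a countable list. ∎

## 5. Deforming the pair

Choose a smooth projective $\Gamma$-equivariant toric compactification $\overline T$ whose fan is fine enough for two conditions. First, the $f_i$ and the nonzero $P_j$ are monomials times units at every torus fixed point. Second, the function $\nu$ attached to $\xi$ by Lemma 3.3 is linear on every cone.

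Let $(\widetilde X,\widetilde E)$ be a smooth equivariant toroidal compactification of $\widetilde U$ that maps to both $X$ and $\overline T$. We arrange that all intersections of its boundary components are connected. Fix a $\Gamma$-linearized ample line bundle $\widetilde L$ on it.

Let $R$ be the local ring at the generic point of the exceptional divisor of the blow-up of $s_0\in\mathcal P$. If $\mathcal P$ is a point, we first add a dummy parameter. Thus $R$ is a DVR with fraction field $\mathbb C(\mathcal P)$. Let $t$ be a uniformizer. The residue field is purely transcendental over $\mathbb C$, and we suppress base change to it.

Put $Y=\overline T\times\operatorname{Spec}R$. Let $\partial$ be the union of its toric boundary and the divisors $f_i=0$. Construction 4.1 gives a family of surfaces over an open subset of $Y$, with relative volume form
$$\Omega=d\log x_1\wedge d\log x_2\wedge d\log z_1\wedge\dots\wedge d\log z_r.$$
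On the special fiber this is the volume form of $(\widetilde X,\widetilde E)$, up to a constant, as one sees by taking the residue at a node of $D$.

The *special points* of $Y$ are the torus fixed points and the generic points of the divisors $f_i=0$, both taken in the fiber $t=0$. Let $Y_1$ be the semilocalization of $Y$ at these points. Put
$$\omega=\frac{\Omega\wedge d\log t}{\prod_if_i}.$$

### 5.1. A model along the lc centers

**Proposition 5.1.** *There is a regular projective $\Gamma$-equivariant model $\mathcal W\to Y_1$ with the following properties.*

1. *Over the locus in $Y_1\setminus\partial$ where $\xi$ lies in $\mathbb T^\circ/W$, it is a corner blow-up of the pullback of $\mathcal S/W$.*
2. *The polar divisor of $\omega$ is an snc divisor $Z+\Delta$. Here $Z$ is birational to $\widetilde X$, and no component of $\Delta$ lies in $t=0$.*
3. *For each component $\Delta_j$ of $\Delta$, the divisor $\Delta_j\cap Z$ is irreducible.*
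4. *The map $Z\dashrightarrow\widetilde X\times_YY_1$ extracts no divisor, and is regular at the generic points of the strata of $\Delta|_Z$.*

*Proof.* Let $Y'\to Y_1$ be the normalization in the Galois extension over which $\xi$ lifts to a point $q\in\mathbb T$. Its Galois group $G$ is a subgroup of $W$.

*The periods are locally monomial.* Let $y_1,\dots,y_k$ be local equations for the components of $\partial$ at a special point. There the $g_i$ and the nonzero $\varphi_j$ are monomials in $y$ times units. Indeed, this holds modulo $t$, and the exponents and Newton polytopes are constant on $\mathcal P$.

By Lemma 3.3 there are dominant elements $\nu_1,\dots,\nu_k$ such that, for every valuation $v$ of the local ring, the dominant representative of $-v\circ q$ is
$$\sum_iv(y_i)\nu_i. \tag{3}$$
Fix a point of $Y'$ over the special point. Pass to strict henselizations and adjoin sufficiently divisible roots of the $y_i$, obtaining a normal finite Galois extension $A\subset A'$.

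Let $\lambda\in\Lambda$ be strictly dominant. By (3), the elements $q(w\lambda)\prod_i y_i^{\nu_i(\lambda)}$ lie in $A'$, and one of them is a unit. Change the marking by $W$ so that this happens for $w=1$. Then $-v\circ q$ is dominant for every $v$, so it equals (3). Thus every character of $q$ is a monomial in the roots of the $y_i$ times a unit.

*Construction of the model.* Over $Y'$, take the normalized graph of a large finite set of monomials in $x_1,x_2$, the characters of $q$, the $z_a$ and the $f_i$, each regarded as a map to $\mathbb P^1$. Over $A'$ this is the normalized pullback of a toric variety, whose fan subdivides $\mathbb R_{\geq0}^k\times\mathbb R^2$. We call the points corresponding to maximal cones *toric points*.

By enlarging the set of monomials, we can make the fan as fine as we like. We require that it contain the rays of the boundary divisors of $\widetilde X$ and of its divisors over $f_i=0$. These divisors are Gauss extensions by (1).

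We also require that, for each of the finitely many binomials defining the blown-up sections of $\mathcal S$ or the mutations for $G$ and the lifts of $\Gamma$, one term dominates on each maximal cone. At a toric point, every such binomial is then a monomial times a unit.

Blow up the closures of the sections defining $\mathcal S$. This changes nothing near the toric points. Take the normalized graph of the maps to all conjugates of the resulting model under $G$ and the lifts of $\Gamma$. Near the toric points, this just replaces the fan by a common refinement. Over $\mathbb T^\circ$ it is a corner blow-up of $\mathcal S$, by Lemma 3.2. Finally, take the quotient by $G$.

*The quotient is toric near these points.* Let $I=\operatorname{Gal}(A'/A)$. Its image in $W$ fixes (3). By Lemma 3.4(2), $I$ fixes each toric point and multiplies $x_1,x_2$ by units there. Extracting roots of their norms in the strict henselization, we replace the $x_i$ by unit multiples on which $I$ acts by characters.

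Let $I_0$ be the subgroup fixing these new coordinates and the roots of the $y_i$. By Lemma 3.4(1), the inertia group of any divisor of $A'$ outside $\prod y_i=0$ acts trivially on the fiber. It is therefore contained in $I_0$.

By Abhyankar's lemma, $(A')^{I_0}$ is obtained from $A$ by adjoining roots of monomials in $y$. The quotient of our model by $I_0$ is toric over this ring, and $I/I_0$ acts through the torus. Hence, near the images of the toric points, the quotient is étale locally the product of a toric pair with a scheme smooth over $R$.

*Resolution.* Take the functorial resolution of the quotient, together with its horizontal boundary and the preimage of $\partial$. Near the points just considered it is toric and a product over $R$. Blow up further strata to make the map to $\widetilde X$ regular at the generic points of the strata. This is possible by subdividing along the Newton polyhedra of its base ideal. Then resolve the special fiber without changing the snc locus. This gives (1) and (4).

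By (1) of §2.1, every lc place of $\omega$ is a Gauss extension of a monomial valuation in $(y,t)$. Its center is therefore one of the toric strata above. This proves (2).

For (3), label a component of $\Delta$ by its valuation on the base and by its Gauss weight $\mu$, computed in a marking for which $-v\circ q$ is dominant. By Lemma 3.4(2), the label does not depend on the marking. It determines the valuation, both in the family and on the special fiber. Every component of $\Delta_j\cap Z$ has the same label as $\Delta_j$, by the local product structure. So there is only one such component. ∎

### 5.2. Deformation near the special points

**Proposition 5.2.** *Over $Y_1$, the family has a $\Gamma$-equivariant projective model which is log smooth over $R$ and has special fiber $(\widetilde X,\widetilde E)\times_YY_1$. Every $\Gamma$-invariant $\mathbb Q$-divisor class on the special fiber extends to it.*

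*Proof.* Add to $Z+\Delta$ all other divisors of $\mathcal W$ over $\partial\cup\{t=0\}$. The form $\omega$ shows that the resulting log canonical divisor is linearly equivalent to an effective vertical divisor $N$.

Over each component of $\partial\cup\{t=0\}$ there is a component of $Z+\Delta$, and this is not contained in $N$. Over any other prime divisor, consider the Gauss extension with $\mu=0$. It appears on $\mathcal W$ and has multiplicity one, by Lemma 3.4(1). By (1) of §2.1 it is not contained in $N$.

Theorem 2.1(1) therefore gives a $\Gamma\mathbb Q$-factorial dlt model $(\mathcal Z,Z+\Delta)$ with
$$K_{\mathcal Z}+Z+\Delta\sim0.$$
Its special fiber is $Z$, and the preimage of $\partial$ is contained in $\Delta$. Properties (1), (3) and (4) of Proposition 5.1 persist.

*Invariant classes on $Z$ extend.* Over $\mathbb Q$, the invariant class group of $Z$ is generated by the orbits of the divisors $\Delta_j\cap Z$ and the invariant classes on the generic fiber $S$. The former extend by Proposition 5.1(3). An invariant class on $S$ is a combination of boundary classes and sums of exceptional classes over orbits, because $S_{\min}$ is an equivariant Mori fiber space. Such a class is fixed by $\Sigma$, so it extends too. In particular, $Z$ is $\Gamma\mathbb Q$-factorial.

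Choose a $\Gamma$-invariant effective divisor in a multiple of $\widetilde L$ that contains no image of a stratum of $\Delta|_Z$. Let $H$ be its pullback to $Z$. By Proposition 5.1(4), $H$ contains no lc center.

For small $\epsilon>0$, run the equivariant MMP for $(Z,\Delta|_Z+\epsilon H)$ over the base. It terminates, and its ample model is $\widetilde X\times_YY_1$. Every contracted curve lies in $H$, so each step is an isomorphism at the generic points of the lc centers. Each step is also an isomorphism away from the preimage of $\partial$. Since all divisors over $\partial$ are lc centers, every step is a flip.

*Each flip deforms.* Let $Z\to Z_1$ be the flipping contraction. The pullback of an ample divisor on $Z_1$ extends to $\mathcal Z$. Its large multiples have no higher direct images on $Z$, by relative vanishing and Serre vanishing. So their sections lift and define a contraction $\mathcal Z\to\mathcal Z_1$ with special fiber $Z\to Z_1$.

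This contraction is small and extremal, and it is an isomorphism at the generic points of all lc centers. Over $\mathcal Z_1$, the extension of $H$ thus has an effective representative containing no lc center. Hence the flip $\mathcal Z^+$ exists.

Its special fiber $Z^+$ is normal, since the pair remains dlt. A divisor of $Z^+$ exceptional over $Z_1$ would lie over $\partial$, hence in $\Delta^+\cap Z^+$. It would be an lc center contained in the flipped locus, which is impossible. So $Z^+\to Z_1$ is small and is the flip of $Z\to Z_1$. Invariant classes still extend, so we can repeat the argument.

At the end $H$ is semiample. Lifting sections once more gives a model with special fiber $\widetilde X\times_YY_1$. It is smooth over $R$. The polar divisor of $\Omega$ restricts to $\widetilde E$ component by component, so it is relatively snc. ∎

### 5.3. The global deformation

**Theorem 5.3.** *The family of Construction 4.1 has a projective log smooth $\Gamma$-equivariant model $(\mathcal X,\mathcal E)$ over $R$ with special fiber $(\widetilde X,\widetilde E)$ and $K_{\mathcal X}+\mathcal E\sim0$. Every class in $\operatorname{Pic}(\widetilde X)^\Gamma_{\mathbb Q}$ extends to $\mathcal X$.*

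*Proof.* Spread out Proposition 5.2 to a neighborhood of the special points. Glue it to the universal family, with the appropriate corner blow-ups, over the locus in $Y\setminus\partial$ where $\xi\in\mathbb T^\circ/W$ and $\widetilde L$ is ample. The two families agree on the overlap, since both are the ample model of $\widetilde L$.

We obtain $\mathcal X^\circ\to Y^\circ$. The open set $Y^\circ$ contains all codimension one points and all torus fixed points of the special fiber of $Y$.

Take an equivariant projective closure over $Y$ and a log resolution. Put all divisors over $Y\setminus Y^\circ$ into the boundary. They are contracted by Theorem 2.1(1). We obtain a dlt model on which the boundary together with the special fiber is the divisor of poles of $\Omega\wedge d\log t$, and this form has no zeros.

By (1) of §2.1, every lc center meets $\mathcal X^\circ$. Add a small multiple of an invariant effective divisor which represents the polarization over $Y^\circ$ and contains no lc center. Theorem 2.1(2) gives a relative ample model $(\mathcal X,\mathcal E)$ extending $\mathcal X^\circ$. Its special fiber $(X_0,E_0)$ is slc with $K_{X_0}+E_0\sim0$. The preimage of the toric boundary is contained in $\mathcal E$.

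We claim that every prime divisor $F$ of $X_0$ meets $\mathcal X^\circ$. If $F$ lies in the boundary or in the non-normal locus, it is an lc center, and the claim holds. Otherwise $A_\Omega(F)=1$ and the image of $F$ meets $T$. By (1) of §2.1, this image has codimension at most one, so it meets $Y^\circ$.

The same argument applies to $\widetilde X$. Thus $X_0$ is normal and isomorphic to $\widetilde X$ in codimension one. The relatively ample classes correspond, so $X_0\cong\widetilde X$. The remaining assertions follow from Proposition 5.2 by taking closures of divisors. ∎

## 6. Proof of the main theorem

**Theorem 6.1.** *If the interior of a member of $Q$ has a connected finite étale cover with $b_1\geq n-2$, then $Q$ is unirational.*

*Proof.* The hypothesis is invariant under log smooth deformations, so it holds for every $(X,E,\Theta)\in Q$. Put $L=\mathcal O_X(\Theta)$. If Proposition 2.2 requires extra factors $\mathbb P^1$, we work with the product and restrict the resulting deformation to a boundary stratum isomorphic to $X$.

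Apply Theorem 5.3. A multiple of the pullback of $L$ extends to $\mathcal X$. Its large multiples have no higher cohomology on $\widetilde X$, because the normalization of $X$ in $\widetilde U$ has quotient singularities. Their invariant sections therefore define a projective deformation of $X$ over $R$. The images of the components of $\mathcal E$ make it a log smooth deformation of $(X,E)$.

Let $(X_\eta,E_\eta)$ be the generic fiber. It is a maximal pair over the purely transcendental field $\mathbb C(\mathcal P)$. The geometric class of $L$ is Galois invariant, since a multiple of it extends and the Picard group is torsion free. A zero-dimensional stratum of $\mathcal E$ gives a rational point. So this class is represented by a line bundle $L_\eta$ on $X_\eta$.

Spread out $(X_\eta,E_\eta,L_\eta)$ over an open subset of $\mathcal P$, and take the projective bundle of sections. This gives a rational map from a rational variety to $Q$. The closure of its image contains $(X,E,\Theta)$, since $H^1(X,L)=0$.

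Only countably many such closures occur as $(X,E,\Theta)$ varies. By Lemma 4.2 there are countably many families $\mathcal P$. The construction in Proposition 5.1 makes sense over all of $Y$, and its generic fiber $\mathcal W_\eta$ depends only on $\mathcal P$ and finitely many choices of monomials and strata. The variety $\mathcal X_\eta$ is a birational contraction of $\mathcal W_\eta$. It is therefore the ample model of one of the countably many divisor classes on $\mathcal W_\eta$. The quotient $X_\eta$ and the class $L_\eta$ involve only countably many further choices.

Thus the irreducible complex variety $Q$ is a countable union of closed unirational subvarieties. One of them equals $Q$. ∎
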